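# Leaving out observations is enough: a short proof that the LO, ALO and AMP risk estimates are consistent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Maleki, Rahnama Rad and Hsu proved that three estimates of prediction risk are consistent for regularized linear regression when $n/p=\delta>1$: leave-one-out cross-validation (LO), its one-step approximation (ALO), and an estimate derived from approximate message passing (AMP). We prove all three of their main theorems from two short lemmas, a trace identity and a variance computation. Their leave-one-predictor-out analysis is not needed. The proof also improves the ALO and AMP rates from $n^{-\alpha^2/2}$ to $n^{-\alpha/2}$, where $\alpha$ is the Hölder exponent of the second derivatives. It removes their sup-norm assumption on the estimator and their Gaussian assumption in the theorem on LO.

## 1. Setting and theorem

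We observe i.i.d. pairs $z_i=(x_i,y_i)$, $i\le n$, with $y_i=x_i^\top\beta_0+w_i$. The matrix $X\in\mathbb R^{n\times p}$ has rows $x_i^\top$, and $X_{-i}$ is $X$ without row $i$. Fix $\delta>1$, $\lambda>0$, $\alpha\in(0,1]$ and $L\ge1$. Throughout, $n$ is large and $n/p\ge\delta$.

**(A1)** The loss $\ell$ and the regularizer $R$ are convex and $C^2$, and $\ell''\ge\kappa$ for some $\kappa\in(0,1]$. For $f\in\{\ell,R\}$ we have $|f(0)|,|f'(0)|,f''(0)\le L$, and
$$|f''(a)-f''(b)|\le L|a-b|^\alpha\quad\text{when }|a-b|\le1 .$$

**(A2)** The entries $x_{ij}$ are independent and centered, with variances $\sigma_j^2/n$, where $1/L\le\sigma_j^2\le L$. The noise is independent of $X$. The variables $\sqrt n\,x_{ij}/\sigma_j$ and $w_i$ are sub-Gaussian: their $k$-th absolute moments are at most $(L\sqrt k)^k$ for all $k\ge1$. We write $\Sigma=\operatorname{diag}(\sigma_j^2)$.

**(A3)** The signal is deterministic and $\|\beta_0\|_\infty\le L(\log n)^L$.

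These conditions follow from Assumptions O.1–O.4 of [1]. That paper also allows a random $\beta_0$ with sub-Gaussian entries, independent of $(X,w)$. In that case we condition on $\beta_0$ throughout; (A3) then fails with probability smaller than any power of $n$.

Let
$$F(\beta)=\sum_{i=1}^n\ell(y_i-x_i^\top\beta)+\lambda\sum_{j=1}^pR(\beta_j),$$
and let $F_i$ be $F$ without the $i$-th loss term. Call their minimizers $\hat\beta$ and $\beta^{(i)}$. Put
$$r_i=y_i-x_i^\top\hat\beta,\qquad \tilde r_i=y_i-x_i^\top\beta^{(i)},\qquad d_i=\ell''(r_i),\qquad \Lambda_j=\lambda R''(\hat\beta_j),$$
and, with $\Lambda=\operatorname{diag}(\Lambda_j)$,
$$A=\nabla^2F(\hat\beta)=\Lambda+\sum_i d_ix_ix_i^\top,\qquad A_i=A-d_ix_ix_i^\top,\qquad q_i=x_i^\top A_i^{-1}x_i .$$

The target is $\mathrm{Err}=\mathbb E[\ell(y-x^\top\hat\beta)\mid z_1,\dots,z_n]$, where $(x,y)$ is a fresh observation. The three estimates are
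$$\mathrm{LO}=\frac1n\sum_i\ell(\tilde r_i),\qquad \mathrm{ALO}=\frac1n\sum_i\ell\big(r_i+q_i\ell'(r_i)\big),\qquad \mathrm{AMP}=\frac1n\sum_i\ell\big(r_i+\hat\theta\ell'(r_i)\big).$$
Here $(\hat\theta,\hat u)$ is the positive solution of
$$\hat\theta=\frac{\hat u}{n}\sum_{j=1}^p\frac{\hat\sigma_j^2}{\hat\sigma_j^2+\hat u\Lambda_j},\qquad 1=\frac{\hat u}{n}\sum_{i=1}^n\frac{d_i}{1+d_i\hat\theta},\tag{1}$$
where $\hat\sigma_j^2=\sum_ix_{ij}^2$. Existence and uniqueness are checked in Section 3.

These are the estimates of [1]. Their parameter $\hat\tau$ is $\lambda\hat u$. Their ALO weight $H_{ii}/(d_i(1-H_{ii}))$, with $H_{ii}=d_ix_i^\top A^{-1}x_i$, equals $q_i$ by the Sherman–Morrison formula.

**Notation.** We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. Constants $c,C$ depend only on $\delta,\lambda,\alpha,L$, and not on $\kappa$. We write $U\prec V$, or $U=O_\prec(V)$, if for every $a>0$ there is such a constant $C_a$ with
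$$\mathbb P\big(|U|>C_a(\log n)^{C_a}\,V\big)\le C_an^{-a}.$$
The constants are uniform in all indices. By the union bound, $\prec$ is preserved under finite sums and products, and under maxima over polynomially many indices. Set
$$K=1/\kappa,\qquad\varepsilon=n^{-\alpha/2}.$$
A reader who treats $\kappa$ as a constant may ignore every power of $K$.

> **Theorem.** Under (A1)–(A3):
>
> **(a)** $\mathrm{LO}-\mathrm{AMP}\prec K^{16}n^{-\alpha/2}$.
>
> **(b)** $\mathrm{LO}-\mathrm{ALO}\prec K^{12}n^{-\alpha/2}$.
>
> **(c)** For every $s\ge1$, with probability at least $1-s^{-2}-C/n$,
> $$|\mathrm{LO}-\mathrm{Err}|\le Cs\,K^4(\log n)^Cn^{-1/2}.$$

## 2. Previous results and what is new

Parts (a), (b) and (c) imply Theorems 1, 2 and 3 of [1]. The table compares the bounds in probability, up to powers of $\log n$.

| Quantity | Bound in [1] | Extra hypothesis in [1] | Bound here |
|---|---|---|---|
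| LO − AMP | $c_n^{1+\alpha}K^{72\rho+22}n^{-\alpha^2/2}$ | $\Vert\hat\beta\Vert_\infty^\rho=O_P(c_n)$, $c_n=o(n^{\alpha^2/4})$ | $K^{16}n^{-\alpha/2}$ |
| LO − ALO | $K^{13\rho+12}n^{-\alpha^2/2}$ | none | $K^{12}n^{-\alpha/2}$ |
| LO − Err | $K^{4\rho+5}n^{-1/2}$ | Gaussian design | $K^4n^{-1/2}$ |

Here $\rho\in[0,1]$ is a growth exponent of $\ell''$ and $R''$, and $c_n$ is bounded below, as in the proof in [1].

**The original proof.** Following El Karoui [2], the proof in [1] builds an approximate minimizer from a proximal map for each deleted observation. It does the same, in two passes, for each deleted predictor. It then compares the resulting matrices and evaluates the trace of the hat matrix once by rows and once by columns. The proof for LO uses negative moments of Wishart matrices. Altogether it takes more than a dozen lemmas.

**Other results.**

- Rahnama Rad and Maleki [3] bound LO − ALO for Gaussian designs and Lipschitz second derivatives.
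- Rahnama Rad, Zhou and Maleki [4] bound LO − Err at rate $n^{-1/2}$ under curvature and moment conditions.
- Bellec and Shen [5] and Bellec [6, 7] analyze the scalar correction $n^{-1}\operatorname{tr}(\Sigma A^{-1})$ and observable versions of it. Bellec compares it with LO and ALO at rate $n^{-1/2}$. These arguments use Gaussian integration by parts and a strongly convex penalty.
- Lin et al. [8] study ALO for nonsmooth block penalties, again with Gaussian designs.

The works [5–8] allow nonsmooth penalties and correlated features, which we do not. They do not cover (A1)–(A3), and their corrections are not the solution of (1). I know of no earlier proof of Theorem 1 of [1] in its stated generality other than the original.

**What is new.** We never delete a predictor and never construct an approximate minimizer. A single estimate for quadratic forms (Lemma 2) is proved with a data-dependent diagonal weight. It needs only Euclidean stability of $\hat\beta$. With the weight equal to the identity it gives (b). With the weight suggested by (1), it turns $A^{-1}A=I$ into a linear equation for the error in $\hat\theta$, which gives (a). In (c), a projection onto a ball replaces the negative moments, which are infinite for designs such as random signs.

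**Borrowed ideas.** The averaged-Hessian identity in Lemma 1 and the coordinatewise bound (7) are standard leave-one-out tools; see [2, 3, 9]. Testing a resolvent against its expected equivalent is the method of Silverstein and Bai [10]. The leave-two-out covariance argument goes back to Rogers and Wagner [11] and is also used in [1, 4].

## 3. Preliminaries

We use three standard facts about sub-Gaussian variables, and no result of [1].

**(P1) Hoeffding's inequality** [12, §2.6]. For deterministic $v$, the variable $v^\top x_i$ has sub-Gaussian norm at most $C\|v\|/\sqrt n$. Hence $v^\top x_i\prec\|v\|/\sqrt n$ whenever $v$ is independent of $x_i$.

**(P2) The Hanson–Wright inequality** [12, §6.2]. If the $p\times p$ matrix $M$ is independent of $x_i$, then
$$x_i^\top Mx_i-\tfrac1n\operatorname{tr}(\Sigma M)\prec\|M\|_F/n\le\|M\|/\sqrt n .$$
Applied to a column of $X$, the same inequality gives $\hat\sigma_j^2-\sigma_j^2\prec n^{-1/2}$.

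**(P3) Extreme singular values.** Let an $N\times p$ matrix have independent, centered, uniformly sub-Gaussian entries of variance one, with $N/p$ at least a fixed number greater than one. Then all its singular values lie in $[c\sqrt N,C\sqrt N]$ with probability at least $1-Ce^{-cN}$. See [12, §4.4] for the upper bound and [13, 14] for the lower bound.

By (P3), the event
$$\mathcal E=\{\|X\|\le C\ \text{ and }\ X_{-i}^\top X_{-i}\succeq cI\text{ for all }i\}$$
has probability at least $1-Cne^{-cn}$. All deterministic inequalities in Sections 3–6 are asserted on $\mathcal E$. There $\|x_i\|\le C$, and
$$\nabla^2F(\beta)\succeq\nabla^2F_i(\beta)\succeq c\kappa I\qquad\text{for all }\beta,\ i.\tag{2}$$
So every such Hessian, and every average of them, has an inverse of norm at most $CK$.

We never condition on $\mathcal E$. We apply (P1) and (P2) first, and then bound their right-hand sides on $\mathcal E$. If a sample has a rank-deficient design, we set its minimizer and inverse Hessian to zero. Thus $\beta^{(i)}$ and $\nabla^2F_i(\beta^{(i)})^{-1}$ are always defined and are independent of $z_i$.

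**Growth.** Cutting an interval into pieces of length at most one, (A1) gives, for $f\in\{\ell,R\}$ and all real $a,b$,
$$|f''(a)-f''(b)|\le C\big(|a-b|^\alpha+|a-b|\big),\qquad |f^{(k)}(a)|\le C(1+|a|)^{3-k}\quad(k=0,1,2).\tag{3}$$

**The system (1).** Substituting the first equation into the second gives
$$\frac1n\sum_i\Big(\frac1{\hat ud_i}+\frac1n\sum_j\frac{\hat\sigma_j^2}{\hat\sigma_j^2+\hat u\Lambda_j}\Big)^{-1}=1 .$$
As a function of $\hat u>0$, the left side increases continuously and strictly from $0$ to a limit in $[n/p,\infty]$. So the solution exists and is unique.

The first equation in (1) gives $\hat\theta\le\hat u/\delta$. Since $d_i\ge\kappa$, the second gives $\hat u\le K+\hat\theta$. Hence
$$0<\hat\theta\le\hat u\le u_*:=\frac{\delta K}{\delta-1}.\tag{4}$$

## 4. An exact identity and stability

Put
$$\Delta_i=\hat\beta-\beta^{(i)},\qquad \bar A_i=\int_0^1\nabla^2F_i(\beta^{(i)}+s\Delta_i)\,ds,\qquad \bar q_i=x_i^\top\bar A_i^{-1}x_i .$$
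By (2), both $q_i$ and $\bar q_i$ lie in $[0,CK]$.

**Lemma 1.** *We have*
$$\tilde r_i=r_i+\bar q_i\,\ell'(r_i).\tag{5}$$
*Moreover,*
$$\|\hat\beta-\beta_0\|+\|\beta^{(i)}-\beta_0\|\prec K\sqrt n,\qquad |\tilde r_i|+|r_i|+d_i\prec K,\qquad |\ell'(r_i)|+\|\Delta_i\|\prec K^2 .$$

*Proof.* The optimality conditions give
$$\bar A_i\Delta_i=\nabla F_i(\hat\beta)-\nabla F_i(\beta^{(i)})=\ell'(r_i)x_i .$$
Since $\tilde r_i-r_i=x_i^\top\Delta_i$, this proves (5).

We have $\|w\|_\infty+\|\beta_0\|_\infty\prec1$. With $\ell'$ and $R'$ applied coordinatewise, (2) and (3) therefore give
$$\|\beta^{(i)}-\beta_0\|\le CK\|\nabla F_i(\beta_0)\|=CK\big\|\lambda R'(\beta_0)-X_{-i}^\top\ell'(w_{-i})\big\|\prec K\sqrt n .$$
The same argument applies to $\hat\beta$. By (P1),
$$\tilde r_i=w_i-x_i^\top(\beta^{(i)}-\beta_0)\prec K.$$

The numbers $r_i$ and $\bar q_i(\ell'(r_i)-\ell'(0))$ have the same sign, and by (5) their sum is $\tilde r_i-\bar q_i\ell'(0)$. Hence $r_i\prec K$. By (3), $d_i\prec K$ and $\ell'(r_i)\prec K^2$. Finally,
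$$c\kappa\|\Delta_i\|^2\le\Delta_i^\top\bar A_i\Delta_i=\ell'(r_i)(\tilde r_i-r_i)\prec K^3.\qquad\blacksquare$$

By (5), LO, ALO and AMP are the same expression with weights $\bar q_i$, $q_i$ and $\hat\theta$ respectively. We will show that all three weights are close to $n^{-1}\operatorname{tr}(\Sigma A^{-1})$.

## 5. Weighted quadratic forms

For $u\ge0$ define
$$B_u=(I+u\Sigma^{-1}\Lambda)^{-1},\qquad t_u=\tfrac1n\operatorname{tr}(\Sigma B_uA^{-1}).$$
The matrix $B_u$ is diagonal with entries in $(0,1]$, and $B_0=I$. Since $A^{-1}$ has a positive diagonal, $0\le t_u\le t_0\le CK$.

**Lemma 2.** *For $H=A_i$ and for $H=\bar A_i$,*
$$\sup_{0\le u\le u_*}\big|x_i^\top B_uH^{-1}x_i-t_u\big|\prec K^4\varepsilon .$$

*Proof.* Fix $i$ and, until the last step, a deterministic $u\in[0,u_*]$. Let $Z$ be $X_{-i}$ stacked on top of $I_p$. It has at most $2n$ rows, and $\|Z\|\le C$. We can write
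$$\nabla^2F_i(\beta)=Z^\top D(\beta)Z,$$
where $D(\beta)$ is diagonal with entries $\ell''(y_k-x_k^\top\beta)$ for $k\ne i$, followed by $\lambda R''(\beta_j)$ for $j\le p$. Thus $H=Z^\top DZ$, where $D$ is either $D(\hat\beta)$ or the average of $D(\beta)$ over the segment from $\beta^{(i)}$ to $\hat\beta$.

Write $B=B_u$. Let $\tilde D=D(\beta^{(i)})$ and $\tilde H=Z^\top\tilde DZ$, and let $\tilde B$ be $B$ with $\beta^{(i)}$ in place of $\hat\beta$. We compare $M=BH^{-1}$ with $\tilde M=\tilde B\tilde H^{-1}$, which is independent of $x_i$.

*Step 1: the diagonals change little.* Let $v=Z\Delta_i$, so that $\|v\|\prec K^2$ by Lemma 1. Along the segment, the argument of the $k$-th entry of $D(\beta)$ moves by at most $|v_k|$. Hölder's inequality gives $\sum_k|v_k|^{2\alpha}\le(2n)^{1-\alpha}\|v\|^{2\alpha}$. Also, the $j$-th entry of $B$ is a $CK$-Lipschitz function of $\Lambda_j\ge0$. So (3) yields
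$$\|D-\tilde D\|_F\prec K^2\varepsilon\sqrt n,\qquad\|B-\tilde B\|_F\prec K^3\varepsilon\sqrt n .\tag{6}$$

*Step 2: replace $M$ by $\tilde M$.* The resolvent identity gives
$$M-\tilde M=(B-\tilde B)\tilde H^{-1}+BH^{-1}Z^\top(\tilde D-D)Z\tilde H^{-1}.$$
By (6), $\|M-\tilde M\|_F\prec K^4\varepsilon\sqrt n$. Hence, by Cauchy–Schwarz,
$$\tfrac1n\operatorname{tr}\big(\Sigma(M-\tilde M)\big)\prec K^4\varepsilon .$$

The rows of $Z\tilde H^{-1}$ are independent of $x_i$ and have norm at most $CK$. By (P1),
$$\|\tilde H^{-1}x_i\|_\infty\le\|Z\tilde H^{-1}x_i\|_\infty\prec K/\sqrt n .\tag{7}$$
A diagonal matrix $E$ satisfies $\|Eh\|\le\|E\|_F\|h\|_\infty$ for every vector $h$. Applying this to both terms of $M-\tilde M$ gives
$$|x_i^\top(M-\tilde M)x_i|\le C\big(\|B-\tilde B\|_F+K\|D-\tilde D\|_F\big)\|Z\tilde H^{-1}x_i\|_\infty\prec K^4\varepsilon .$$

*Step 3: concentration.* Let $\tilde t=n^{-1}\operatorname{tr}(\Sigma\tilde M)$, which is the same for both choices of $H$. By (P2), $x_i^\top\tilde Mx_i-\tilde t\prec K/\sqrt n$. With Step 2, this gives
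$$x_i^\top Mx_i-\tilde t\prec K^4\varepsilon .$$
The trace bound in Step 2, for $H=A_i$, gives $n^{-1}\operatorname{tr}(\Sigma BA_i^{-1})-\tilde t\prec K^4\varepsilon$. The matrix $A_i^{-1}-A^{-1}$ has rank at most one and norm at most $CK$. So this trace differs from $t_u$ by at most $CK/n$. This proves the bound for fixed $u$.

*Step 4: uniformity in $u$.* By (3) and Lemma 1, $\|\Lambda\|\le C(1+\|\hat\beta\|)\prec K\sqrt n$. Since $\|B_u-B_{u'}\|\le C\|\Lambda\|\,|u-u'|$, the expression in the lemma is Lipschitz in $u$ with constant $O_\prec(K^2\sqrt n)$. Take a union bound over the points $ku_*/n$, $0\le k\le n$. Passing to an arbitrary $u$ costs only $O_\prec(K^3/\sqrt n)$. $\blacksquare$

## 6. Proof of (a) and (b)

Write $t=t_0$. Lemma 2 at $u=0$ gives
$$\max_i\big(|q_i-t|+|\bar q_i-t|\big)\prec K^4\varepsilon .\tag{8}$$

**The AMP weight.** Put
$$B=B_{\hat u},\qquad m=t_{\hat u}\in[0,t],\qquad Q_i=x_i^\top BA_i^{-1}x_i .$$
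By (4) and Lemma 2, $\max_i|Q_i-m|\prec K^4\varepsilon$.

Substitute $A=\Lambda+\sum_id_ix_ix_i^\top$ for the last factor in $\operatorname{tr}B=\operatorname{tr}(BA^{-1}A)$. Using $\hat u\Lambda B=\Sigma(I-B)$ and $A^{-1}x_i=A_i^{-1}x_i/(1+d_iq_i)$, we get the exact identity
$$\frac{\hat u}n\operatorname{tr}B=t-m+\frac{\hat u}n\sum_i\frac{d_iQ_i}{1+d_iq_i}.\tag{9}$$

The left side is the formula for $\hat\theta$ in (1), with $\sigma_j^2$ in place of $\hat\sigma_j^2$. This replacement changes each fraction by at most $|\hat\sigma_j^2-\sigma_j^2|/\sigma_j^2$. By (P2), the left side is therefore $\hat\theta+O_\prec(K/\sqrt n)$.

On the right side, $m\le t$ gives
$$\Big|\frac{d_iQ_i}{1+d_iq_i}-\frac{d_im}{1+d_it}\Big|\le d_i\big(|Q_i-m|+|q_i-t|\big)\prec K^5\varepsilon .$$

Define $\pi_i=\dfrac{\hat u}{n}\cdot\dfrac{d_i}{1+d_i\hat\theta}$. These numbers are positive, and the second equation in (1) says that they sum to one. So (9) becomes
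$$\begin{aligned}
\hat\theta-t&=m\sum_i\pi_i\Big(\frac{1+d_i\hat\theta}{1+d_it}-1\Big)+O_\prec(K^6\varepsilon)\\
&=(\hat\theta-t)\sum_i\pi_i\frac{d_im}{1+d_it}+O_\prec(K^6\varepsilon).
\end{aligned}$$
Using $m\le t$ again,
$$1-\sum_i\pi_i\frac{d_im}{1+d_it}\ \ge\ \sum_i\frac{\pi_i}{1+d_it}\ \ge\ \frac1{1+t\max_id_i}.$$
Since $1+t\max_id_i\prec K^2$, we conclude that
$$\hat\theta-t\prec K^8\varepsilon .\tag{10}$$

**From weights to risks.** Combining (5), (8), (10) and $\ell'(r_i)\prec K^2$ gives
$$\max_i\big|\tilde r_i-r_i-q_i\ell'(r_i)\big|\prec K^6\varepsilon,\qquad \max_i\big|\tilde r_i-r_i-\hat\theta\ell'(r_i)\big|\prec K^{10}\varepsilon .$$
All three weights lie in $[0,CK]$, so the arguments of $\ell$ in LO, ALO and AMP are $O_\prec(K^3)$. By (3), $|\ell'|\prec K^6$ between these arguments. The mean value theorem now gives (b) and (a). $\blacksquare$

## 7. Proof of (c)

Let $\beta^{(12)}$ be the minimizer without observations 1 and 2. The sample $z_2,\dots,z_n$ satisfies the same assumptions with slightly different constants, so Lemma 1 applies to it too. We can therefore choose $S=CK(\log n)^C\ge1$ so that, on an event $\mathcal G$ of probability at least $1-C/n$, for all $i$,
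$$\|\hat\beta-\beta_0\|,\ \|\beta^{(i)}-\beta_0\|\le S\sqrt n,\qquad \|\Delta_i\|,\ \|\beta^{(1)}-\beta^{(12)}\|\le S^2 .$$

Let $\Pi$ be the Euclidean projection onto the ball with center $\beta_0$ and radius $S\sqrt n$. It is 1-Lipschitz. For an observation $z=(x,y)$ put
$$g(z,\beta)=\ell(y-x^\top\Pi\beta),\qquad G(\beta)=\mathbb E_z\,g(z,\beta),$$
where $\mathbb E_z$ averages over $z$ only.

By (P1), $y-x^\top\Pi\beta$ has sub-Gaussian norm at most $CS$. By (3), $|\ell(a)-\ell(b)|\le C(1+a^2+b^2)|a-b|$. Hence (3), (P1) and Cauchy–Schwarz give, for all $\beta,\beta'$,
$$\mathbb E_z\,g(z,\beta)^2\le CS^6,\qquad \mathbb E_z\big(g(z,\beta)-g(z,\beta')\big)^2\le CS^4\min\Big\{\frac{\|\beta-\beta'\|^2}{n},\,S^2\Big\}.\tag{11}$$

Let $\xi_i=g(z_i,\beta^{(i)})-G(\beta^{(i)})$. On $\mathcal G$, the projection fixes $\hat\beta$ and every $\beta^{(i)}$. So on $\mathcal G$, by (11),
$$\Big|\mathrm{LO}-\mathrm{Err}-\frac1n\sum_i\xi_i\Big|\le\max_i\big|G(\beta^{(i)})-G(\hat\beta)\big|\le\frac{CS^4}{\sqrt n}.\tag{12}$$

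For $i=1,2$, let $\eta_i=g(z_i,\beta^{(12)})-G(\beta^{(12)})$. Both $\xi_i$ and $\eta_i$ have mean zero given all observations other than $z_i$. Also, $\eta_1$ does not depend on $z_2$, and $\eta_2$ does not depend on $z_1$. Thus
$$\mathbb E\,\eta_1\xi_2=\mathbb E\,\xi_1\eta_2=\mathbb E\,\eta_1\eta_2=0.$$
By Cauchy–Schwarz, symmetry and (11),
$$\begin{aligned}
\mathbb E\,\xi_1\xi_2&=\mathbb E(\xi_1-\eta_1)(\xi_2-\eta_2)\le\mathbb E(\xi_1-\eta_1)^2\\
&\le CS^4\Big(\frac{S^4}n+S^2\,\mathbb P(\mathcal G^c)\Big)\le\frac{CS^8}n .
\end{aligned}$$
The $\xi_i$ are exchangeable and $\mathbb E\,\xi_1^2\le CS^6$, so
$$\mathbb E\Big(\frac1n\sum_i\xi_i\Big)^2\le\frac{CS^8}n .$$
Chebyshev's inequality and (12) prove (c). $\blacksquare$
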